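\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Hypercubes and their distance spectra]{A short proof that hypercubes are determined by their distance spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koolen, Hayat and Iqbal proved that the $d$-cube is determined by its distance spectrum. We give a short proof that needs nothing beyond the spectral theorem for real symmetric matrices.
\end{abstract}

\maketitle

\section{Introduction}
Notation and terminology are collected in Section \ref{sec:prelim}. For an integer $d\geq1$, the \emph{$d$-cube} $Q_d$ is the graph on $\{1,-1\}^d$ in which two tuples are joined when they differ in exactly one coordinate. Koolen, Hayat \& Iqbal \cite[Theorem 5.4]{KHI16} proved that $Q_d$ is determined by its distance spectrum. We give a short, self-contained proof of their theorem, see Theorem \ref{thm:main}.\\

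The analogous statement for the adjacency spectrum fails already for $d=4$, by an example of Hoffman \cite{H63}. For the distance spectrum, it also holds for the complete multipartite graphs, by Jin \& Zhang \cite{JZ14}, but Hayat \& Khan \cite{HK26} recently showed that it fails for the Hamming graph $H(d,q)$ when $q\geq6$ is even and $d$ is large. We refer to Aouchiche \& Hansen \cite{AH14} for a survey of distance spectra, and to O \cite{O26} for recent work on graphs with three distinct distance eigenvalues.\\

The proof in \cite{KHI16} has two parts. First, a count involving the Perron--Frobenius eigenvector shows that a graph distance cospectral with $Q_d$ is bipartite. Then two embedding theorems are quoted: by Roth \& Winkler \cite{RW86}, a connected bipartite graph with exactly one positive distance eigenvalue embeds isometrically in a hypercube, and by Graham \& Winkler \cite{GW85}, the dimension of this hypercube can be taken one less than the rank of the distance matrix. The shortest version known to us is that of Hayat \& Khan \cite[Section 2.2]{HK26}. It condenses the first part to one identity, and still quotes both theorems.\\

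Our proof uses neither embedding theorem, nor any other characterization of isometric subgraphs of hypercubes, nor the Perron--Frobenius theorem. It rests on one observation: \emph{the difference of the columns of the distance matrix at two adjacent vertices is an eigenvector with entries $\pm1$.} It follows at once that two such differences are parallel or orthogonal, and they can then be used as the coordinates of the cube.

Two ingredients are borrowed. The inequality (\ref{eq:tight}) below is a form of the count along an edge in \cite[Propositions 4.3 and 5.3]{KHI16} and \cite[Proposition 2.3]{HK26}. The idea of assigning a coordinate to a vertex according to which end of an edge is nearer, and of checking distances along a shortest path, goes back to Djokovi\'c \cite{D73}, see also \cite{GW85}. What we add is that equality in (\ref{eq:tight}) produces an eigenvector, and that this replaces the whole second part of the earlier proof.\\

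Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:edges} we establish the observation above, and in Section \ref{sec:main} we deduce the theorem. Section \ref{sec:open} contains two questions.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite, simple and undirected. Let $\Gamma$ be a connected graph on $n$ vertices. We write $x\sim y$ for adjacency and $d_\Gamma(x,y)$ for distance. The \emph{distance matrix} $\mathcal{D}$ of $\Gamma$ has $(x,y)$-entry $d_\Gamma(x,y)$. Its eigenvalues are the \emph{distance eigenvalues} of $\Gamma$, and with their multiplicities they form the \emph{distance spectrum}. We say that $\Gamma$ is \emph{determined by its distance spectrum} if every connected graph with the same distance spectrum is isomorphic to $\Gamma$. The distance $h(a,b)$ between two vertices of a hypercube is the number of coordinates in which they differ.\\

We regard vectors as functions on $V(\Gamma)$. The unit vector at $x$ is $\mathbf{e}_x$, the all-ones vector is $\mathbf{j}$, and $J=\mathbf{j}\mathbf{j}^\top$. A \emph{sign vector} is a vector with all entries in $\{1,-1\}$. Two sign vectors have inner product $\pm n$ only if they are equal or opposite. Recall also that if $M$ is positive semidefinite and $v^\top Mv=0$, then $Mv=0$, as one sees by writing $M=B^\top B$.

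\section{Eigenvectors from Edges}\label{sec:edges}
For adjacent vertices $x$ and $y$ of a connected graph $\Gamma$, put $f_{xy}=\mathcal{D}(\mathbf{e}_y-\mathbf{e}_x)$, so that
\[
f_{xy}(z)=d_\Gamma(y,z)-d_\Gamma(x,z).
\]
By the triangle inequality, all entries of $f_{xy}$ lie in $\{0,1,-1\}$. Moreover, $f_{xy}(x)=1$ and $f_{xy}(y)=-1$.

\begin{proposition}\label{prop:edge}
Let $\Gamma$ be a connected graph on $n$ vertices with no distance eigenvalue in the open interval $(-\frac n2,0)$, and let $x\sim y$. Then the following hold.
\begin{itemize}
\item[\emph{(1)}] $f_{xy}$ is a sign vector and $\mathcal{D}f_{xy}=-\frac n2f_{xy}$.
\item[\emph{(2)}] If $g\neq\pm f_{xy}$ is a sign vector with $\mathcal{D}g=-\frac n2g$, then $g$ is orthogonal to $f_{xy}$ and $g(x)=g(y)$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $v=\mathbf{e}_y-\mathbf{e}_x$ and $M=\mathcal{D}^2+\frac n2\mathcal{D}$. The matrix $M$ is positive semidefinite, as $\delta(\delta+\frac n2)\geq0$ for every distance eigenvalue $\delta$. Since $\mathcal{D}v=f_{xy}$ and $v^\top\mathcal{D}v=-2$, we have
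\begin{equation}\label{eq:tight}
0\leq v^\top Mv=\|f_{xy}\|^2-n\leq0.
\end{equation}
Equality on the right says that $f_{xy}$ is a sign vector. Equality on the left gives $0=Mv=\mathcal{D}f_{xy}+\frac n2f_{xy}$. This proves (1).

For (2), we compute
\[
f_{xy}^\top g=v^\top\mathcal{D}g=\tfrac n2\bigl(g(x)-g(y)\bigr).
\]
The right side is $0$ or $\pm n$. The left side is not $\pm n$, because $g\neq\pm f_{xy}$. Hence both sides vanish.
\end{proof}

\section{The Main Result}\label{sec:main}
The distance spectrum of $Q_d$ is well known, see for example Aalipour et al. \cite{A16}. We include the computation for completeness.

\begin{lemma}\label{lem:spectrum}
The distance eigenvalues of $Q_d$ are $d2^{d-1}$, $0$ and $-2^{d-1}$, with respective multiplicities $1$, $2^d-d-1$ and $d$.
\end{lemma}
\begin{proof}
Let $\chi_i(a)=a_i$ for $a\in\{1,-1\}^d$. As $h(a,b)=\frac12\sum_i(1-a_ib_i)$, the distance matrix is $\frac d2J-\frac12\sum_i\chi_i\chi_i^\top$. The vectors $\mathbf{j},\chi_1,\ldots,\chi_d$ are mutually orthogonal and have squared norm $2^d$. So $\mathbf{j}$ has eigenvalue $d2^{d-1}$, each $\chi_i$ has eigenvalue $-2^{d-1}$, and every vector orthogonal to all of them is in the kernel.
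\end{proof}

\begin{theorem}\label{thm:main}
For every $d\geq1$, the $d$-cube is determined by its distance spectrum.
\end{theorem}
\begin{proof}
Let $\Gamma$ be a connected graph with the distance spectrum of $Q_d$. By Lemma \ref{lem:spectrum}, it has $n=2^d$ vertices, and its only negative distance eigenvalue is $-\frac n2$, with multiplicity $d$. So Proposition \ref{prop:edge} applies.

Let $g_1,\ldots,g_k$ list the vectors $f_{xy}$ with $x\sim y$, where equal or opposite vectors are listed only once. By Proposition \ref{prop:edge}, they are mutually orthogonal sign vectors in the eigenspace of $-\frac n2$. Hence $k\leq d$. Define
\[
\phi:V(\Gamma)\to\{1,-1\}^k,\qquad \phi(z)=\bigl(g_1(z),\ldots,g_k(z)\bigr).
\]
If $x\sim y$, then by Proposition \ref{prop:edge}(2), the tuples $\phi(x)$ and $\phi(y)$ differ in exactly one coordinate, namely the one with $g_i=\pm f_{xy}$.

We show that $h(\phi(x),\phi(z))=d_\Gamma(x,z)$, by induction on $d_\Gamma(x,z)$. This is clear if $x=z$. Otherwise, let $y$ be the neighbor of $x$ on a shortest path to $z$. Then $f_{xy}(z)=-1=f_{xy}(y)$. So in the one coordinate where $\phi(x)$ and $\phi(y)$ differ, $\phi(z)$ agrees with $\phi(y)$, and therefore
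\[
h(\phi(x),\phi(z))=h(\phi(y),\phi(z))+1=d_\Gamma(y,z)+1=d_\Gamma(x,z).
\]
In particular, $\phi$ is injective. As $\Gamma$ has $2^d$ vertices and $k\leq d$, we find that $k=d$ and that $\phi$ is a bijection. Since it preserves distances, it is an isomorphism from $\Gamma$ to $Q_d$.
\end{proof}

\begin{remark}\label{rem:more}
The proof does not use the nonnegative eigenvalues, and it uses $n=2^d$ only in the last step. So it shows more. Let $\Gamma$ be a connected graph on $n\geq2$ vertices with no distance eigenvalue in $(-\frac n2,0)$, and let $m$ be the multiplicity of $-\frac n2$. Then $\Gamma$ embeds isometrically in $Q_m$. In particular $n\leq2^m$, with equality if and only if $\Gamma$ is the $m$-cube.
\end{remark}

\section{Open Problems}\label{sec:open}
The inequality in Remark \ref{rem:more} can be strict. Delete from $Q_7$ the $16$ words of the binary Hamming code. No vertex has two neighbors in the code, so from a remaining vertex one can always step towards another without entering the code. Thus the remaining graph is an isometric subgraph of $Q_7$. The dual code has minimum weight $4$, so $\mathbf{j},\chi_1,\ldots,\chi_7$ are mutually orthogonal on the code, and hence on its complement. As in Lemma \ref{lem:spectrum}, this graph on $112$ vertices has $-56$ as its only negative distance eigenvalue, with multiplicity $7$.

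\begin{problem}
Which pairs $(n,m)$ occur in Remark \ref{rem:more}?
\end{problem}

The constructions of Hayat \& Khan \cite{HK26} require $q$ to be even. We do not know the answer in the following case of \cite[Problem 6.6]{KHI16}, where the vectors $f_{xy}$ have zero entries and Proposition \ref{prop:edge} does not apply.

\begin{problem}
Is the Hamming graph $H(d,3)$ determined by its distance spectrum for every $d$?
\end{problem}

\end{document}
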